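\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{MainTheorem}{Theorem}

\def\k{\Bbbk}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\z{\mathfrak{z}}
\def\Si{\mathfrak{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bx}{{\boldsymbol x}}

\begin{document}

\title[Generalized Schur algebras via generic elements]{{\bf Generalized Schur algebras via generic elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Kleshchev and Muth on generalized Schur algebras. The algebra structure is obtained from the tensor powers of a generic matrix, with no computation of structure constants. The two double centralizer theorems are deduced from a single, more general, criterion.
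\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative domain $\k$ of characteristic $0$ with field of fractions $\K$, a $\k$-superalgebra $A$, and a subalgebra $\a\subseteq A_\0$ having a basis which extends to a homogeneous basis of $A$. In this introduction we suppose that $A$ is unital and $1_A\in\a$. To these data Kleshchev and Muth \cite{KM1} attach a full sublattice
$$
T^A_\a(n,d)\subseteq S^A(n,d):=(M_n(A)^{\otimes d})^{\Si_d},
$$
by multiplying the members of a natural basis of $S^A(n,d)$ by certain factorials. The construction extends that of the Turner doubles \cite{T,EK1}. It describes RoCK blocks of symmetric groups \cite{EK2} and of their double covers \cite{K}, it produces new quasi-hereditary algebras \cite{KM2}, and it has a diagrammatic presentation \cite{DKMZ}.

We give short proofs of the six theorems stated in the introduction of \cite{KM1}, keeping their numbering. No result of \cite{KM1} or of the later papers is used. After the preliminary Section~\ref{SPrelim}, we prove in Section~\ref{SSchur} the theorem on which the whole theory rests:

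\begin{MainTheorem}\label{T1}
The lattice $T^A_\a(n,d)$ is a unital subalgebra of $S^A(n,d)$.
\end{MainTheorem}

The proof in \cite{KM1} starts from a signed version of Green's product rule, shows that the signs are constant on the orbits of a stabilizer, and then establishes a divisibility property of products of multinomial coefficients. The same method is used for modules in \cite[\S3.4]{KW}. Our proof needs none of these steps. If the coordinates of a generic matrix $t$ which are transverse to $M_n(\a)$ are given divided powers, then the coefficients of $t^{\otimes d}$ are exactly the basis elements of $T^A_\a(n,d)$. As $\a$ is a subalgebra, the transverse coordinates of a product $tu$ of two generic matrices again have divided powers. The theorem is then the identity
$$
t^{\otimes d}u^{\otimes d}=(tu)^{\otimes d}.
$$
The use of this identity to describe products of symmetric tensors is classical: see Roby \cite{R1,R2} and, for the Schur algebra, Green \cite[Chapter~2]{Green}. The fact that elements with divided powers form an ideal is equally standard, cf.\ \cite[\S3]{BO}. What we add is that together they account for the lattice $T^A_\a(n,d)$.

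Section~\ref{SBi} treats generators, the shuffle product $*$, and the deconcatenation coproduct $\nabla$.

\begin{MainTheorem}\label{T2}
The algebra $T^A_\a(n,d)$ is generated by $S^\a(n,d)$ together with the elements $\sum_{i=1}^{d}1^{\otimes(i-1)}\otimes y\otimes 1^{\otimes(d-i)}$ for $y\in M_n(A)$.
\end{MainTheorem}

\begin{MainTheorem}\label{T3}
Both $\bigoplus_{d}S^A(n,d)$ and $\bigoplus_{d}T^A_\a(n,d)$ are closed under $\nabla$ and $*$, and so are sub-superbialgebras of $\bigoplus_d M_n(A)^{\otimes d}$.
\end{MainTheorem}

Closure under $\nabla$ is immediate from the generic matrix. For $*$ and for Theorem~\ref{T2} we follow \cite[\S4]{KM1}, which in turn generalizes \cite[Theorem~4.31]{EK1}, but we only need the Leibniz rule in place of the general identity relating the two products.

For the remaining theorems $A$ has finite rank over $\k$, as in \cite[\S\S6,7]{KM1}. The terminology of the next one is recalled in Section~\ref{SSym}.

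\begin{MainTheorem}\label{T4}
If $\tr$ is an $(A,\a)$-symmetrizing form on $A$, then $\tr^T:=\frac1{d!}\tr^{\otimes d}$ is a symmetrizing form on $T^A_\a(n,d)$.
\end{MainTheorem}

Here we use the dual bases of Kleshchev and Weinschelbaum \cite[\S3.2]{KW}, and read off their pairing from the multinomial theorem.

Section~\ref{SDCP} concerns {\em double centralizer idempotents}, that is, idempotents $e$ of an algebra $R$ for which left multiplication $R\to\End_{eRe}(Re)$ is bijective. For $e\in A_\0$ put $\xi^e:=(eI_n)^{\otimes d}$.

\begin{MainTheorem}\label{T5}
If $e\in A_\0$ is a double centralizer idempotent for $A$ and $d\leq n$, then $\xi^e$ is one for $S^A(n,d)$ and for $S^A(n,d)_\K=T^A_\a(n,d)_\K$.
\end{MainTheorem}

\begin{MainTheorem}\label{T6}
Let $Z$ be the extended zigzag algebra with vertex idempotents $e_0,\dots,e_\ell$, let $\z$ be their span, and let $e=1-e_\ell$. Then $e$ is a double centralizer idempotent for $Z$, and for $d\leq n$ so is $\xi^e$ for $T^Z_\z(n,d)$.
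\end{MainTheorem}

In \cite{KM1} these are proved separately, over a principal ideal domain, and the second requires a series of explicit product formulas in $T^Z_\z(n,d)$. We deduce both, over any $\k$, from the following result, which we have not found in the literature.

\begin{MainTheorem}\label{T7}
Let $e\in\a$ be a double centralizer idempotent for $A$ such that $A_\0(1-e)\subseteq\a$. If $d\leq n$, then $\xi^e$ is a double centralizer idempotent for $T^A_\a(n,d)$.
\end{MainTheorem}

The condition on $A_\0(1-e)$ cannot be omitted, as is shown by the example at the end of \cite{KM1}. Two ingredients of the proof come from earlier work: the realization of tensor space by an idempotent \cite[\S5]{EK1}, and the device of moving tensor factors into unused columns \cite[\S7]{KM1}.

\section{Preliminaries}\label{SPrelim}

\subsection{Superalgebras and supermodules}
Unadorned tensor products are over $\k$, and all tensor products of superalgebras and supermodules follow the Koszul sign rule. The parity of a homogeneous element $v$ is denoted $\bar v$.

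A {\em good pair} $(A,\a)$ consists of a superalgebra $A$ and a subalgebra $\a\subseteq A_\0$ admitting an {\em adapted basis}. This is a basis $B=B_\a\sqcup B_\c\sqcup B_\1$ of $A$ such that $B_\a$, $B_\a\sqcup B_\c$ and $B_\1$ are bases of $\a$, $A_\0$ and $A_\1$, respectively. The pair is {\em unital} if $A$ has an identity and it lies in $\a$. Neither unitality nor finite rank is assumed unless stated. We fix a good pair and $n\geq1$, and put
$$
M:=M_n(A),\qquad \m:=M_n(\a).
$$
Then $(M,\m)$ is a good pair, with adapted basis $X=X_\a\sqcup X_\c\sqcup X_\1$ formed by the matrices $bE_{r,s}$ for $b\in B$.

The group $\Si_d$ acts on $M^{\otimes d}$ on the right by signed place permutations. These are algebra automorphisms, so
\begin{equation}\label{EInv}
s\,z^\si=(sz)^\si,\qquad z^\si s=(zs)^\si\qquad\big(s\in(M^{\otimes d})^{\Si_d},\ z\in M^{\otimes d},\ \si\in\Si_d\big).
\end{equation}
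We also use the standard shuffle superbialgebra $\bigoplus_{d\geq0}M^{\otimes d}$. Its coproduct is
$$
\nabla(y_1\otimes\dots\otimes y_d)=\sum_{k=0}^d(y_1\otimes\dots\otimes y_k)\otimes(y_{k+1}\otimes\dots\otimes y_d).
$$
Its product is associative and supercommutative, and is given on $M^{\otimes k}\times M^{\otimes l}$ by $z*z'=\sum_\si(z\otimes z')^\si$, where $\si$ runs over the shortest representatives of the cosets $(\Si_k\times\Si_l)\backslash\Si_{k+l}$. In particular, $y_1*\dots*y_d=\sum_{\si\in\Si_d}(y_1\otimes\dots\otimes y_d)^\si$ for $y_1,\dots,y_d\in M$.

\subsection{Combinatorics}
Choose a total order on $X$. Let $\Omega_d$ be the set of multisets of $d$ elements of $X$ in which no odd element is repeated. For $\al\in\Omega_d$, let $\al_x$ be the multiplicity of $x$, and set
$$
\al^!_\a:=\prod_{x\in X_\a}\al_x!,\qquad \al^!_\c:=\prod_{x\in X_\c}\al_x!,\qquad \al^!:=\al^!_\a\,\al^!_\c.
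$$
If $x_1\leq\dots\leq x_d$ are the members of $\al$, define
\begin{equation}\label{EXiEta}
\xi_\al:=\frac{1}{\al^!}\,x_1*\dots*x_d,\qquad
\eta_\al:=\al^!_\c\,\xi_\al=\frac{1}{\al^!_\a}\,x_1*\dots*x_d.
\end{equation}
Thus $\xi_\al$ is the signed sum of the distinct rearrangements of $x_1\otimes\dots\otimes x_d$, and this tensor itself has coefficient $1$. Up to sign, these are the elements $\xi^{\boldsymbol b}_{\boldsymbol r,\boldsymbol s}$ and $\eta^{\boldsymbol b}_{\boldsymbol r,\boldsymbol s}$ of \cite{KM1}.

\section{Generalized Schur algebras}\label{SSchur}

\subsection{The algebra $S^A(n,d)$}
Write $S_d:=S^A(n,d)=(M^{\otimes d})^{\Si_d}$. Since $2\neq0$ in $\k$, an invariant tensor has no term with a repeated odd basis element. Hence $\{\xi_\al\mid\al\in\Omega_d\}$ is a basis of $S_d$.

Let $P$ be a supercommutative $\K$-superalgebra. An even element of $P\otimes M$ is a finite sum $g=\sum_{x\in X}g_x\,x$, where the {\em coordinate} $g_x\in P$ has the same parity as $x$. We form $g^{\otimes d}$ in $(P\otimes M)^{\otimes_Pd}=P\otimes M^{\otimes d}$. For $\al\in\Omega_d$ with members $x_1\leq\dots\leq x_d$, put
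$$
g^\al:=g_{x_d}\cdots g_{x_1},\qquad g^{[\al]}:=g^\al/\al^!_\c.
$$

\begin{Lemma}\label{LExpand}
For even $g,h\in P\otimes M$ we have
$$
g^{\otimes d}h^{\otimes d}=(gh)^{\otimes d}\qquad\text{and}\qquad g^{\otimes d}=\sum_{\al\in\Omega_d}g^{[\al]}\eta_\al.
$$
\end{Lemma}
\begin{proof}
No signs arise when even elements are moved past each other. This gives the first formula, and shows that $g^{\otimes d}$ is $\Si_d$-invariant. The coefficient of $x_1\otimes\dots\otimes x_d$ in $g^{\otimes d}$ is $g_{x_d}\cdots g_{x_1}$, so $g^{\otimes d}=\sum_\al g^\al\xi_\al=\sum_\al g^{[\al]}\eta_\al$.
\end{proof}

\subsection{The algebra $T^A_\a(n,d)$}\label{SSGeneric}
By definition,
$$
T_d:=T^A_\a(n,d)=\spa_\k(\eta_\al\mid\al\in\Omega_d).
$$
Note that $T_1=M$, and that $T_d$ contains $S^\a(n,d)$, which is spanned by the $\eta_\al=\xi_\al$ with $\al$ supported on $X_\a$. If $\a=A_\0$ then $T_d=S_d$.

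For a unital $\k$-subsuperalgebra $D\subseteq P$, let
$$
J:=\{f\in D_\0\mid f^k/k!\in D\ \text{for all }k\geq0\}.
$$

\begin{Lemma}\label{LJ}
\begin{enumerate}
\item[{\rm(i)}] $J$ is an ideal of $D_\0$, and it contains the product of any two odd elements of $D$.
\item[{\rm(ii)}] If $g\in D\otimes M$ is even and $g_x\in J$ for all $x\in X_\c$, then $g^{\otimes d}\in D\otimes T_d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We have $\frac{(f+f')^k}{k!}=\sum_{i+j=k}\frac{f^i}{i!}\frac{f'^{\,j}}{j!}$ and $\frac{(af)^k}{k!}=a^k\frac{f^k}{k!}$ for $a,f,f'\in D_\0$. A product of two odd elements has square zero.

(ii) Every $g^{[\al]}$ lies in $D$, so Lemma~\ref{LExpand} applies.
\end{proof}

We now make a particular choice of $P$ and $D$. Let $F\subseteq X$ be a finite set, always taken large enough to contain the supports of the multisets under discussion. Let $P$ be the free supercommutative $\K$-superalgebra on variables $t_x,u_x$ $(x\in F)$ of parity $\bar x$. The {\em generic elements} are
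$$
t:=\sum_{x\in F}t_x\,x,\qquad u:=\sum_{x\in F}u_x\,x.
$$
Let $D$ be the $\k$-span of the monomials $u^{[\be]}t^{[\al]}$, for $\al,\be$ of all sizes supported on $F$. It is a subalgebra because binomial coefficients are integers, and $t_x,u_x\in J$ for $x\in F\cap X_\c$. These monomials are linearly independent over $\K$. Hence, for a submodule $L\subseteq M^{\otimes d}$, an element $\sum u^{[\be]}t^{[\al]}w_{\al,\be}$ lies in $D\otimes L$ only if all of its {\em coefficients} $w_{\al,\be}$ lie in $L$.

\begin{Proposition}\label{PSub}
For every good pair, $T_d$ is a subalgebra of $S_d$. If the pair is unital, $T_d$ contains the identity of $S_d$.
\end{Proposition}
\begin{proof}
Let $x\in X_\c$. The coordinate $(tu)_x$ is a $\k$-linear combination of products $u_zt_y$, where $y,z\in F$ are such that $x$ occurs in $yz$. Such $y$ and $z$ have equal parity, and they do not both lie in $X_\a$, because $\m$ is a subalgebra. So either both are odd, or both are even and one lies in $X_\c$. In each case $u_zt_y\in J$ by Lemma~\ref{LJ}(i), whence $(tu)_x\in J$. Lemmas~\ref{LExpand} and~\ref{LJ}(ii) now give
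$$
\sum_{\al,\be}u^{[\be]}t^{[\al]}\,\eta_\al\eta_\be=t^{\otimes d}u^{\otimes d}=(tu)^{\otimes d}\in D\otimes T_d.
$$
Taking coefficients, we get $\eta_\al\eta_\be\in T_d$. In the unital case, $1^{\otimes d}\in S^\a(n,d)\subseteq T_d$.
\end{proof}

This proves Theorem~\ref{T1}. The same lemma disposes of the choice of basis.

\begin{Proposition}\label{PInd}
All adapted bases of $(M,\m)$ define the same lattice $T_d$.
\end{Proposition}
\begin{proof}
Let $X'$ be another adapted basis, defining $T'_d$. The coordinate of $t$ at an element of $X'_\c$ is a $\k$-linear combination of the $t_x$ with $x\in X_\c$, so it lies in $J$. By Lemma~\ref{LJ}(ii) for $X'$, we have $t^{\otimes d}\in D\otimes T'_d$. Taking coefficients gives $T_d\subseteq T'_d$, and the situation is symmetric.
\end{proof}

\section{Superbialgebra structure}\label{SBi}

\subsection{Coproduct and star-product}
In this subsection the good pair is arbitrary.

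\begin{proof}[Proof of Theorem~\ref{T3}]
It is enough to treat $T$, since $S$ is the case $\a=A_\0$. We have
$$
\sum_\al t^{[\al]}\,\nabla(\eta_\al)=\nabla(t^{\otimes d})=\sum_{k=0}^dt^{\otimes k}\otimes t^{\otimes(d-k)}\in D\otimes\bigoplus_{k=0}^d(T_k\otimes T_{d-k}),
$$
and closure under $\nabla$ follows on taking coefficients. By (\ref{EXiEta}) and supercommutativity, $\eta_\al*\eta_\be$ is zero if $\al$ and $\be$ share an odd element, and otherwise
\begin{equation}\label{EStar}
\eta_\al*\eta_\be=\pm\frac{(\al+\be)^!_\a}{\al^!_\a\,\be^!_\a}\,\eta_{\al+\be}.
\end{equation}
The fraction is a product of binomial coefficients.
\end{proof}

\subsection{Generation}
Let $(A,\a)$ be unital. For $y\in M$ put $\partial_k(y):=y*1^{\otimes(k-1)}$ if $k\geq1$, and $\partial_0(y):=0$. Then $\partial_k(y)\in T_k$ by Theorem~\ref{T3}, and the $\partial_d(y)$ are the elements appearing in Theorem~\ref{T2}. So that theorem follows from:

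\begin{Proposition}
The algebra $T_d$ is generated by $S^\a(n,d)$ and the elements $\partial_d(y)$ with $y\in X_\c\sqcup X_\1$.
\end{Proposition}
\begin{proof}
Let $L\subseteq T_d$ be the subalgebra so generated. We show by induction that $T_k*1^{\otimes(d-k)}\subseteq L$ for $0\leq k\leq d$. The case $k=0$ is clear, and the case $k=d$ is the proposition.

Let $k<d$ and $\al\in\Omega_{k+1}$. If $\al$ is supported on $X_\a$, then $\eta_\al*1^{\otimes(d-k-1)}\in S^\a(n,d)$. Otherwise (\ref{EStar}) gives $\eta_\al=\pm\eta_\be*y$ for some $y\in X_\c\sqcup X_\1$ and $\be\in\Omega_k$. Since $\partial_d(y)=\partial_k(y)\otimes1^{\otimes(d-k)}+1^{\otimes k}\otimes\partial_{d-k}(y)$ is invariant, (\ref{EInv}) yields
$$
\partial_d(y)\,\big(\eta_\be*1^{\otimes(d-k)}\big)=\big(\partial_k(y)\eta_\be\big)*1^{\otimes(d-k)}\pm\eta_\be*y*1^{\otimes(d-k-1)}.
$$
By induction and Proposition~\ref{PSub}, the left side and the first term on the right lie in $L$. Hence so does $\eta_\al*1^{\otimes(d-k-1)}$.
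\end{proof}

\section{Symmetricity}\label{SSym}

In this section $(A,\a)$ is unital and $A$ has finite rank. An even linear form $\tr:A\to\k$ is {\em symmetrizing} if the pairing $(a,b)\mapsto\tr(ab)$ is symmetric and perfect. It is {\em $(A,\a)$-symmetrizing} if, moreover, $\a$ is isotropic and is perfectly paired with some complement of $\a$ in $A_\0$. In that case $\a^\perp\cap A_\0=\a$.

We extend such a form to $M$ by $\tr(aE_{r,s}):=\delta_{r,s}\tr(a)$. The extension is symmetrizing, and $\m^\perp\cap M_\0=\m$. Put $\tr^T:=\frac1{d!}\tr^{\otimes d}:T_d\to\K$. As $\tr$ vanishes on $X_\a\sqcup X_\1$, we have $\tr^T(\eta_\al)=\prod_x\tr(x)^{\al_x}$. So $\tr^T$ takes values in $\k$, and it is the form of \cite[\S6]{KM1}.

\begin{proof}[Proof of Theorem~\ref{T4}]
For homogeneous $y_i,z_i\in M$, the value of $\tr^{\otimes d}$ on the product $(y_1\otimes\dots\otimes y_d)(z_1\otimes\dots\otimes z_d)$ is zero unless $\bar y_i=\bar z_i$ for all $i$. It then equals $(-1)^{j(j-1)/2}\prod_i\tr(y_iz_i)$, where $j$ is the number of odd $y_i$. Hence the pairing defined by $\tr^T$ is symmetric.

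Let $\{x^*\mid x\in X\}$ be the basis of $M$ with $\tr(xy^*)=\delta_{x,y}$, ordered like $X$. The $x^*$ with $x\in X_\c$ form a basis of $\m^\perp\cap M_\0=\m$. So the dual basis is adapted, with the roles of $X_\a$ and $X_\c$ exchanged. By Proposition~\ref{PInd} it yields a second basis $\{\eta^*_\be\mid\be\in\Omega_d\}$ of $T_d$.

Take $F=X$ and $h:=\sum_xu_x\,x^*$, so that $\tr(th)=\sum_xu_xt_x$. By Lemma~\ref{LExpand} for the two bases and the multinomial theorem,
$$
\sum_{\al,\be}\frac{u^\be}{\be^!_\a}\,\frac{t^\al}{\al^!_\c}\;\tr^T(\eta_\al\eta^*_\be)=\tr^T\big((th)^{\otimes d}\big)=\frac1{d!}\Big(\sum_xu_xt_x\Big)^d=\sum_\al\pm\frac{u^\al}{\al^!_\a}\,\frac{t^\al}{\al^!_\c}.
$$
Thus $\tr^T(\eta_\al\eta^*_\be)=\pm\delta_{\al,\be}$, and the pairing is perfect.
\end{proof}

\section{Double centralizer property}\label{SDCP}

In this section $(A,\a)$ is unital, $A$ has finite rank, and $d\leq n$. We abbreviate $S:=S_d$ and $T:=T_d$.

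\subsection{Tensor space}\label{SSTensor}
Let $e\in\a$ be a double centralizer idempotent for $A$. Put $\bar A:=eAe$ and $f:=\xi^e\in T$. Let $V:=A^n$ be the module of column vectors, and let $U:=Ve$. This is an $(M,\bar A)$-bimodule, finitely generated and projective over $\k$.

\begin{Lemma}\label{LTensor}
Left multiplication $M^{\otimes k}\to\End_{\bar A^{\otimes k}}(U^{\otimes k})$ is bijective for all $k\geq0$.
\end{Lemma}
\begin{proof}
The case $k=0$ is trivial, and $\End_{\bar A}(U)=M_n(\End_{\bar A}(Ae))=M$. For $k>1$, put $U':=U^{\otimes(k-1)}$ and identify $\End_\k(U\otimes U')$ with the superalgebra $\End_\k(U)\otimes\End_\k(U')$. Right linearity means supercommuting with the operators $v\mapsto(-1)^{\bar v\bar a}va$, for $a$ in a finite homogeneous spanning set. Tensoring with a projective $\k$-module preserves kernels. So linearity over the first factor $\bar A$ cuts out $M\otimes\End_\k(U')$. Inside this, linearity over $\bar A^{\otimes(k-1)}$ cuts out $M\otimes M^{\otimes(k-1)}$, by induction.
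\end{proof}

For $v\in U$, let $v^{(q)}\in M$ be the matrix whose $q$th column is $v$ and whose other columns are zero.

\begin{Lemma}\label{LExtend}
Every $\phi\in\End_{fTf}(Tf)$ is left multiplication by a unique element $s\in S$.
\end{Lemma}
\begin{proof}
For $\bq\in\{1,\dots,n\}^d$ define
$$
\iota_\bq:U^{\otimes d}\to Tf,\qquad v_1\otimes\dots\otimes v_d\mapsto v_1^{(q_1)}*\dots*v_d^{(q_d)}.
$$
The image lies in $T$ by Theorem~\ref{T3}, and $\iota_\bq$ is left $S$-linear by (\ref{EInv}). The map $\iota:=\iota_{(1,\dots,d)}$ is injective, as one sees by extracting the $i$th column of the $i$th tensor factor for every $i$. With Lemma~\ref{LTensor}, this gives the uniqueness of $s$.

For $a=a_1\otimes\dots\otimes a_d\in\bar A^{\otimes d}$, put $y_{a,\bq}:=a_1E_{1,q_1}*\dots*a_dE_{d,q_d}\in fTf$. When $v_1^{(1)}\otimes\dots\otimes v_d^{(d)}$ is multiplied on the right by $y_{a,\bq}$, only the unpermuted term of $y_{a,\bq}$ survives. So by (\ref{EInv}),
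\begin{equation}\label{EIota}
\iota(v)\,y_{a,\bq}=\iota_\bq(va)\qquad(v\in U^{\otimes d}).
\end{equation}
The element $\varepsilon:=eE_{1,1}*\dots*eE_{d,d}\in fTf$ lies in the image of $\iota$, and it fixes that image under right multiplication by (\ref{EIota}). The image is therefore $T\varepsilon$, which is stable under $\phi$. So $\phi\iota=\iota\psi$ for some $\psi\in\End_\k(U^{\otimes d})$. Applying $\phi$ to (\ref{EIota}) gives
$$
\phi\iota_\bq(va)=\iota_\bq(\psi(v)a).
$$
Taking $\bq=(1,\dots,d)$, we see that $\psi$ is $\bar A^{\otimes d}$-linear. By Lemma~\ref{LTensor} it is multiplication by some $s\in M^{\otimes d}$. Taking $a=e^{\otimes d}$, we get $\phi\iota_\bq(v)=\iota_\bq(sv)$ for all $\bq$ and $v$.

Given $\si\in\Si_d$, there is a rearrangement $\bq$ of $(1,\dots,d)$ such that $\iota_\bq(v)=\iota(v^\si)$ for all $v$. Then
$$
\iota(sv^\si)=\phi\iota_\bq(v)=\iota_\bq(sv)=\iota(s^\si v^\si),
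$$
so $s^\si=s$. Thus $s\in S$, and $\phi$ agrees with multiplication by $s$ on the image of every $\iota_\bq$. These images together span a module containing $d!\,Tf$, because $d!\,z=\sum_\si z^\si$ for $z\in Tf\subseteq(Me)^{\otimes d}$. As $S$ is torsion-free, the lemma follows.
\end{proof}

\subsection{Double centralizer property for $T^A_\a(n,d)$}
For $0\leq m\leq d$ and $z\in M^{\otimes d}$, define $c_\bx(z)\in M^{\otimes(d-m)}$ by
$$
z=\sum_{\bx\in X^m}x_1\otimes\dots\otimes x_m\otimes c_\bx(z).
$$
If $\bx\in X_\c^m$ has underlying multiset $\al$, we write $\bx^!:=\al^!$.

\begin{Lemma}\label{LCrit}
An element $s\in S$ lies in $T$ if and only if $c_\bx(s)\in\bx^!M^{\otimes(d-m)}$ for all $0\leq m\leq d$ and $\bx\in X_\c^m$.
\end{Lemma}
\begin{proof}
Write $s=\sum_\be s_\be\xi_\be$. Up to signs and zeros, the coordinates of $c_\bx(s)$ are the $s_\be$ for which $\be$ contains the multiset of $\bx$. For such $\be$, the integer $\bx^!$ divides $\be^!_\c$, with equality when $\bx$ lists all the members of $\be$ that lie in $X_\c$.
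\end{proof}

\begin{proof}[Proof of Theorem~\ref{T7}]
By Lemma~\ref{LExtend}, it suffices to show that an element $s\in S$ with $sTf\subseteq T$ belongs to $T$. We apply Lemma~\ref{LCrit}. Fix $\bx\in X_\c^m$ and put $k:=d-m$. The matrices $x_1,\dots,x_m$ occupy at most $m$ columns. Since $d\leq n$, there are distinct columns $q_1,\dots,q_k$ occupied by none of them. Put
$$
p:=\sum_{r\notin\{q_1,\dots,q_k\}}eE_{r,r}\in\m.
$$
The hypothesis gives $A(1-e)\subseteq\a\oplus A_\1$, so $a$ and $ae$ have the same $B_\c$-coordinates for every $a\in A$. Consequently,
\begin{equation}\label{ECoord}
\text{$y$ and $yp$ have the same $x_j$-coordinate}\qquad(y\in M,\ 1\leq j\leq m).
\end{equation}
For $v_1,\dots,v_k\in U$, set
$$
w:=p^{\otimes m}*v_1^{(q_1)}*\dots*v_k^{(q_k)},\qquad w_0:=p^{\otimes m}\otimes v_1^{(q_1)}\otimes\dots\otimes v_k^{(q_k)}.
$$
As $p^{\otimes m}\in S^\a(n,m)$, Theorem~\ref{T3} gives $w\in Tf$. Hence $sw\in T$.

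Let $\pi:M^{\otimes k}\to V^{\otimes k}$ extract the $q_i$th column of the $i$th factor for every $i$. Each term of the shuffle product $w$ other than $w_0$ has, for some $i$, a matrix with zero $q_i$th column in position $m+i$. Left multiplication preserves this property. Together with (\ref{ECoord}), this shows that
$$
\pi c_\bx(sw)=\pi c_\bx(sw_0)=c_\bx(s)\,(v_1\otimes\dots\otimes v_k).
$$
The left side lies in $\bx^!V^{\otimes k}$ by Lemma~\ref{LCrit}. It is fixed under right multiplication by $e^{\otimes k}$, so it lies in $\bx^!U^{\otimes k}$. Therefore $c_\bx(s)/\bx^!$ acts on $U^{\otimes k}$ as an $\bar A^{\otimes k}$-linear endomorphism. By Lemma~\ref{LTensor} we get $c_\bx(s)\in\bx^!M^{\otimes k}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Apply Theorem~\ref{T7} to the pair $(A,A_\0)$, for which $T=S$. The conclusion persists over $\K$. Indeed, $Sf$ is finitely generated and projective over $\k$, and $\End_{fSf}(Sf)$ is defined inside $\End_\k(Sf)$ by finitely many linear equations.
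\end{proof}

\subsection{Zigzag Schur algebras}
Let $\ell\geq1$. Consider the quiver with vertices $0,\dots,\ell$ and odd arrows $a_{i,j}=e_ia_{i,j}e_j$ for $|i-j|=1$. The {\em extended zigzag algebra} $Z$ is the quotient of its path algebra in which the following relations hold. Paths of length at least three vanish, as do non-closed paths of length two. Closed paths of length two at the same vertex are equal, and $a_{\ell,\ell-1}a_{\ell-1,\ell}=0$. An adapted basis of $(Z,\z)$ consists of the $e_i$, the elements $c_j:=a_{j,j+1}a_{j+1,j}$ for $0\leq j<\ell$, and the arrows. Put $e:=1-e_\ell$ and $\bar Z:=eZe$.

\begin{proof}[Proof of Theorem~\ref{T6}]
We have $Z_\0(1-e)=\k e_\ell\subseteq\z$. By Theorem~\ref{T7}, it only remains to check that $e$ is a double centralizer idempotent for $Z$.

Put $a:=a_{\ell,\ell-1}$, so that $Ze=\bar Z\oplus\k a$, and let $\phi\in\End_{\bar Z}(Ze)$. The element $\phi(a)$ lies in $Ze_{\ell-1}$, which has basis $a,\,c_{\ell-1},\,e_{\ell-1}$, together with $a_{\ell-2,\ell-1}$ if $\ell\geq2$. From $ac_{\ell-1}=0$ we see that $e_{\ell-1}$ does not occur in $\phi(a)$. If $\ell\geq2$, then $a\,a_{\ell-1,\ell-2}=0$ shows that $a_{\ell-2,\ell-1}$ does not occur either.

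Right multiplication by $a$ sends the basis $e_\ell,\,a_{\ell-1,\ell}$ of $Ze_\ell$ to $a,\,c_{\ell-1}$. So $\phi(a)=za$ for a unique $z\in Ze_\ell$. Since $ea=0$, and since $e$ and $a$ generate the right $\bar Z$-module $Ze$, the element $\phi(e)+z$ is the unique element of $Z$ inducing $\phi$.
\end{proof}

Finally, $ebe\in\{b,0\}$ for each member $b$ of the above basis, so $\xi^e\eta_\al\xi^e\in\{\eta_\al,0\}$ and $\xi^eT^Z_\z(n,d)\xi^e=T^{\bar Z}_{e\z e}(n,d)$. Theorem~\ref{T6} may therefore be written as
$$
T^Z_\z(n,d)\cong\End_{T^{\bar Z}_{e\z e}(n,d)}\big(T^Z_\z(n,d)\xi^e\big)\qquad(d\leq n).
$$

\end{document}
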